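\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{nota}{Notation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title[Asymptotic independence in linear extensions]{Sawtooth decompositions and sharp asymptotic independence in linear extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tarrago showed that distant cells of a uniform permutation with a fixed descent set are almost independent, as conjectured by Bender, Helton and Richmond. We study this problem for uniform linear extensions of an arbitrary finite poset, and we find the optimal rates in terms of the number $R$ of runs, that is, the distance in the comparability graph. Two sets separated by $R$ runs and $n$ elements have maximal correlation at most $2\exp(-c\sqrt{R^3/n})$. Their joint density and the number of linear extensions factorize with the same exponential error. The covariance of two normalized positions is $O(R^{-3})$. Whatever happens outside a ball of radius $R$ with $n$ elements, the normalized position of its center moves by $O((\log n)^{3/2}/R)$. The three rates are sharp up to the constants.
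\end{abstract}

\maketitle

\section{Introduction}

The permutations with a given descent set are the standard fillings of a ribbon diagram, or equivalently the linear extensions of a poset whose Hasse diagram is a path. Ehrenborg, Levin and Readdy \cite{ELR} studied their number by writing it as the volume of a polytope. Bender, Helton and Richmond \cite{BHR} observed that the known asymptotic formulas come from a factorization: the two ends of a long ribbon are nearly independent. They conjectured that this does not depend on the shape of the ribbon. Tarrago \cite{Ta} proved the conjecture through a system of alternately lower and upper particles, which he called a sawtooth model. He asked two questions about it. Are distant particles independent? Can the law of a particle be estimated from its neighbours alone?

Both questions make sense for every finite poset, the polytope being then Stanley's order polytope \cite{St}. In that generality much is known on the signs of correlations, on log-concavity and on balance; see the survey \cite{CP} and the recent work \cite{AK}. To our knowledge, the published results on the decay of correlations require a special shape or bounded degrees. Gamarnik and Ramanan \cite{GR} proved decay for the continuous hardcore model on a regular tree, which at activity one is the order polytope of a poset of height two. Huber \cite{Hu} gave a fast sampler for posets of height two and bounded degree. The arguments of \cite{Ta} and \cite{GR} are recursions on the law of a single coordinate, and they need a Hasse diagram without cycles. Large degrees and long chains are a second obstacle, because they can bind neighbouring elements almost rigidly.

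In this article we answer the two questions for all finite posets, with the distance counted in runs. The starting point is that every poset is a sawtooth model whose particles are themselves posets. The outcome can be summarized as follows.

\smallskip
\noindent\textit{In a poset with $n$ elements, a large constant number of runs decorrelates two normalized positions, about $(\log n)^{3/2}$ runs screen a position from any boundary condition, and about $n^{1/3}$ runs decorrelate everything. None of these three scales can be lowered.}
\smallskip

The results do not cover cells separated by a few very long runs, which Tarrago also treats for ribbons. In a ribbon one long run disconnects the two ends. Our examples show that long chains can have the opposite effect as soon as the Hasse diagram has vertices of degree three.

We use two methods. Integrating out an upper particle leaves a weight that is log-concave in logarithmic coordinates, and we exploit this extra convexity with the Brascamp--Lieb inequality. Klartag \cite{Kl} used that inequality in a similar way for measures on an orthant. We then average the estimate over many particles, which gains a square root, as in the relation between spectral gap and correlation length of Gosset and Huang \cite{GH}. Boundary conditions are handled instead by perturbing the Knothe coupling \cite{Kn}. This coupling is a classical tool for log-concave measures (see \cite{CG}), and Wang \cite{Wa} recently applied optimal transport to order polytopes in order to bound mixing times. Two of our extremal examples are order-theoretic versions of Wojciechowski's antitrees, for which a cubic threshold is known in connection with stochastic completeness \cite{KLW}.

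\section{Preliminaries and results}

\subsection{Posets and runs}

Let $P$ be a finite poset. Its subsets carry the induced order, and $e(P)$ is its number of linear extensions. The order polytope
$$\cO(P)=\{x\in[0,1]^P:\ x_u\le x_v\text{ whenever }u<v\}$$
has volume $\cV(P)=e(P)/|P|!$.

\begin{nota}
Unless stated otherwise, $X$ is a uniform point of $\cO(P)$. For $S\subset P$, we write $X_S$ for the restriction of $X$ to $S$ and $d_S$ for its density. The maximal correlation $\rho(X_S,X_T)$ is the supremum of the correlations between a function of $X_S$ and a function of $X_T$. The letters $c,C$ denote positive absolute constants.
\end{nota}

The ranks of the coordinates of $X$ form a uniform linear extension $\sigma$. In particular the relative order of $S$ in $\sigma$ is a function of $X_S$. Given $\sigma$, the variable $X_a$ has mean $\sigma(a)/(|P|+1)$ and variance at most $1/(4|P|)$. We therefore call $X_a$ the normalized position of $a$.

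\begin{defn}
The number of runs $\dist(S,T)$ between two nonempty subsets of $P$ is the least $R$ for which there are $u_0\in S,u_1,\dots,u_{R-1},u_R\in T$ with each $u_i$ comparable to $u_{i+1}$.
\end{defn}

For two cells of a ribbon, this is the number of rows and columns needed to go from one to the other. If $\dist(S,T)=\infty$, then $X_S$ and $X_T$ are independent.

\subsection{Results on asymptotic independence}

The main result extends the factorization of Bender, Helton and Richmond to all posets. The sets $S$ and $T$ may have any size.

\begin{thm}\label{main}
Let $S,T\subset P$ with $R=\dist(S,T)$ and $5\le R<\infty$. Set
$$n=|P\setminus(S\cup T)|,\qquad \delta=\exp\Big(-\frac1{80}\sqrt{R^3/n}\Big).$$
Then $\rho(X_S,X_T)\le2\delta$, and
$$\Big\|\log\frac{d_{S\cup T}}{d_S\,d_T}\Big\|_\infty\le48n^3\delta,\qquad
\Big|\log\frac{\cV(P)\,\cV(P\setminus(S\cup T))}{\cV(P\setminus S)\,\cV(P\setminus T)}\Big|\le48n^3\delta .$$
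\end{thm}

The norm is taken on $\cO(S)\times\cO(T)$. Thus, once $R\ge Cn^{1/3}(\log n)^{2/3}$, the probability that $\sigma$ induces prescribed orders on both $S$ and $T$ is the product of the two probabilities, up to a factor $1+O(1/n)$.

For normalized positions there is a bound that does not involve the size of the poset.

\begin{thm}\label{cubic}
Let $f,\tilde f$ be nondecreasing $1$-Lipschitz functions on $\RR$. For distinct $a,b\in P$ and nonempty $T\subset P\setminus\{a\}$,
$$\Var\big(\E[f(X_a)\mid X_T]\big)\le\frac{C}{\dist(a,T)^3},\qquad
|\Cov(f(X_a),\tilde f(X_b))|\le\frac{C}{\dist(a,b)^3}.$$
\end{thm}

The third result concerns the worst possible conditioning.

\begin{thm}\label{local}
Let $S\subset P$ and $R\ge1$. Let $\Lambda$ be the set of elements at distance at most $R$ from $S$, and suppose that $n=|\Lambda|\ge2$. Condition $X$ on arbitrary values outside $\Lambda$. Then $X$ can be coupled with a uniform point $X'$ of $\cO(\Lambda)$ so that
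$$\E\max_{a\in S}|X_a-X'_a|\le C\,\frac{(\log n)^{3/2}}{R}.$$
\end{thm}

Here and below, a conditional law is the uniform law on the corresponding section of $\cO(P)$, which is assumed to have positive volume. The last result shows that all three rates are attained.

\begin{thm}\label{sharp}
\begin{enumerate}
\item For all integers $N\ge C$ and $R\ge5$, there are $P,S,T$ as in Theorem \ref{main} with $n=(R-1)N$ and
$$\rho(X_S,X_T)\ge\exp\big(-C\sqrt{R^3/n}\big).$$
\item For every $R\ge1$, there are $P,a,b$ with $\dist(a,b)=R$ and $\Cov(X_a,X_b)\ge c/R^3$.
\item Let $W\ge C$ be even and $W^3\le R\le2^{W^2}$. There are a poset $P$ with $\log|P|\le CW^2$, an element $a$ and a set $T$ with $\dist(a,T)\ge R$, such that two values of $X_T$ give conditional expectations of $X_a$ differing by at least $cW^3/R$.
\end{enumerate}
In \textup{(1)} and \textup{(2)} the Hasse diagram is a tree with degrees at most three.
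\end{thm}

\subsection{Stochastic domination and log-concavity}

For $\alpha,\beta\in\RR^P$, let $\cO(P;\alpha,\beta)$ be the set of order-preserving $x\in\RR^P$ with $\alpha\le x\le\beta$.

\begin{lem}\label{dom}
Suppose that $\alpha\le\alpha'$ and $\beta\le\beta'$, and that both polytopes have positive volume. Then the uniform law on $\cO(P;\alpha',\beta')$ stochastically dominates the uniform law on $\cO(P;\alpha,\beta)$.
\end{lem}

\begin{proof}
By the Holley--Preston inequality \cite{Pres}, a density $d'$ dominates a density $d$ as soon as $d(x\wedge x')\,d'(x\vee x')\ge d(x)\,d'(x')$ for all $x,x'$. This condition is clear for the two uniform densities.
\end{proof}

We use two classical facts on log-concavity. Pr\'ekopa's theorem \cite{Prek} states that marginals of log-concave functions are log-concave. The Brascamp--Lieb inequality \cite{BL,BoL} concerns a probability density $e^{-U}$ on an open convex set, where $U$ is $C^2$ with positive definite Hessian. It states that every bounded locally Lipschitz function $H$ satisfies
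\begin{equation}\label{BLineq}
\Var H\le\E\big\langle(\nabla^2U)^{-1}\nabla H,\nabla H\big\rangle .
\end{equation}

\section{Sawtooth decompositions}

\subsection{Definition of the model}

\begin{defn}
A sawtooth decomposition of length $k$ of $P$ is a partition into nonempty blocks $A_0,B_1,A_1,\dots,B_k,A_k$ such that:
\begin{enumerate}
\item[(i)] if $u<v$ lie in different blocks, then $v\in B_j$ and $u\in A_{j-1}\cup A_j$ for some $j$;
\item[(ii)] each element of $B_j$ lies above some element of $A_{j-1}\cup A_j$.
\end{enumerate}
We call the $A_j$ lower blocks and the $B_j$ upper blocks. A sawtooth model on this decomposition is a random point $X$ of $\cO(P)$ with density proportional to $w(x_{A_0})\,\tilde w(x_{A_k})$, where $w,\tilde w$ are positive, bounded and log-concave on the open unit cubes.
\end{defn}

The uniform law corresponds to $w=\tilde w=1$. By (i), the density is a product of functions of two consecutive blocks. Hence
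$$X_{A_0},X_{B_1},X_{A_1},\dots,X_{B_k},X_{A_k}$$
is a Markov chain.

\subsection{The decomposition between two subsets}

\begin{lem}\label{decomp}
If $1\le R=\dist(S,T)<\infty$, then $P$ has a sawtooth decomposition of length $k=\lfloor(R-1)/2\rfloor$ with $S\subset A_0$ and $T\subset A_k$.
\end{lem}

\begin{proof}
For $k=0$ take $A_0=P$. Otherwise let $F_0=\emptyset$ and let $I_0$ be the ideal generated by $S$. For $1\le j\le k$, let $F_j$ be the filter generated by $I_{j-1}$ and $I_j$ the ideal generated by $F_j$, except that we set $I_k=P$. Put
$$A_j=I_j\setminus F_j,\qquad B_j=F_j\setminus I_{j-1}.$$
The elements of $F_k$ are at distance at most $2k<R$ from $S$, so $T\subset A_k$. If an intermediate block were empty, some set containing $S$ and avoiding $T$ would be both an ideal and a filter. This is impossible because $R$ is finite.

Let $u<v$. If $v\in A_j$, then $u\in I_j$ and $u\notin F_j$, so $u\in A_j$. If $v\in B_j$, then $u\in I_j$ and $u\notin F_{j-1}$, so $u\in A_{j-1}\cup B_j\cup A_j$. This proves (i). Each $v\in B_j$ lies above an element of $I_{j-1}$, which by (i) belongs to $A_{j-1}$. This proves (ii).
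\end{proof}

\section{Convexity of the upper blocks}

Fix a sawtooth model and let $A$ be the union of its lower blocks. We measure positions from the top: $t_u=1-x_u$ for $u\in A$, and $y_v=1-x_v$ for $v\notin A$. We write $D_u=t_u\,\partial/\partial t_u$.

\subsection{A variance inequality}

Let $B$ be an upper block. Consider the cone $\mathcal C_B$ of all $y\in(0,\infty)^B$ with $y_v\ge y_{v'}$ whenever $v<v'$. For $t\in(0,\infty)^A$ define
$$r(t,y)=\max\{y_v/t_u:\ u\in A,\ v\in B,\ u<v\},$$
$$K_B(t)=\{y\in\mathcal C_B:\ r(t,y)\le1\}.$$
By (ii), $K_B(t)\subset(0,1)^B$ when $t\in(0,1)^A$. Also $K_B(\lambda t)=\lambda K_B(t)$. Let $p_B(t)$ be the volume of $K_B(t)$.

Given $t$, the upper blocks are independent and uniform on the sets $K_{B_j}(t)$. The vector $t$ itself has density proportional to $w\tilde w\prod_jp_{B_j}$ on an open convex set $\Omega\subset(0,1)^A$.

\begin{lem}\label{geom}
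The function $\tau\mapsto\log p_B(e^\tau)$ is concave on $\RR^A$ and nondecreasing in each coordinate.
\end{lem}

\begin{proof}
Substitute $y_v=e^{\zeta_v}$. Then $p_B(e^\tau)$ is the integral of $\exp(\sum_v\zeta_v)$ under the constraints $\zeta_v\ge\zeta_{v'}$ and $\zeta_v\le\tau_u$. These are linear in $(\zeta,\tau)$, so Pr\'ekopa's theorem applies. Monotonicity is clear.
\end{proof}

\begin{defn}
The load of $B$ on $u\in A$ is $m_{B,u}=D_u\log p_B\ge0$. The energy of a locally Lipschitz function $H(t)$ relative to $B$ is
$$\cE_B(H)=\sum_{u\in A}\frac{(D_uH)^2}{m_{B,u}},$$
with the convention $0/0=0$. Both are defined for almost every $t$.
\end{defn}

The next proposition lets us add functions attached to different blocks as if they were uncorrelated, with energies in place of variances.

\begin{prop}\label{variance}
If $H_1,\dots,H_k$ are bounded and locally Lipschitz on $(0,1)^A$, then
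$$\Var\Big(\sum_jH_j\Big)\le\sum_j\E\,\cE_{B_j}(H_j).$$
\end{prop}

\begin{proof}
Let $H=\sum_jH_j$ and $m_u=\sum_jm_{B_j,u}$. By the Cauchy--Schwarz inequality, $(D_uH)^2/m_u\le\sum_j(D_uH_j)^2/m_{B_j,u}$. It is therefore enough to prove
\begin{equation}\label{onefunction}
\Var H\le\E\sum_u(D_uH)^2/m_u .
\end{equation}
By Lemma \ref{geom}, the density of $t$ is $e^{-U}$ with $U(t)=U_1(t)+U_2(\log t)$, where $U_1,U_2$ are convex and $-(\partial_uU_2)(\log t)=m_u$. If they are smooth, then
$$\nabla^2U=\nabla^2U_1+\Big(\frac{\partial_u\partial_{u'}U_2}{t_ut_{u'}}\Big)_{u,u'}+\operatorname{diag}\Big(\frac{m_u}{t_u^2}\Big)\ge\operatorname{diag}\Big(\frac{m_u}{t_u^2}\Big).$$

In general, restrict the measure to an open convex set $\Omega'$ with compact closure in $\Omega$. Mollify $U_1$ and $U_2$ at scale $\epsilon$, and add $\gamma|t|^2/2$ to $U$, where $\gamma>0$. The mollified functions are convex. The mollified loads $m_u^\epsilon$ are nonnegative and tend to $m_u$ almost everywhere. For the modified measure, \eqref{BLineq} gives
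$$\Var H\le\E\sum_u\frac{(D_uH)^2}{m_u^\epsilon+\gamma t_u^2}.$$
Let $\epsilon\to0$ by bounded convergence, and then remove $\gamma t_u^2$ from the denominators. Letting $\gamma\to0$ and $\Omega'\uparrow\Omega$ proves \eqref{onefunction}.
\end{proof}

\subsection{Estimates on the energy of a block}

Let $B$ be an upper block of size $N$, and let $g$ be a bounded measurable function on $\mathcal C_B\cap(0,1)^B$. For $t\in(0,1)^A$, the symbols $\PP_t,\E_t,\Var_t$ refer to a uniform point $Y$ of $K_B(t)$. Set
$$G(t)=\E_t\,g(Y).$$
If $|\log(t'_u/t_u)|\le h$ for all $u$, then $e^{-h}K_B(t)\subset K_B(t')\subset e^hK_B(t)$. Hence $G$ is locally Lipschitz.

The derivatives of $G$ involve the values of $g$ on the boundary of $K_B(t)$, which its variance does not control. For a general $g$ we therefore insert a weight that vanishes there.

\begin{lem}\label{smooth}
There is a bounded locally Lipschitz function $H$ such that, for almost every $t$,
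$$(H-G)^2\le\Var_tg,\qquad\cE_B(H)\le N\Var_tg .$$
\end{lem}

\begin{proof}
Let $\xi(t,y)=N\,(-\log r(t,y))_+$ and
$$H(t)=\E_t[\xi g]=\frac1{p_B(t)}\int\xi(t,y)\,g(y)\,dy .$$
The function $\xi$ is Lipschitz in $\log t$, uniformly in $y$, so $H$ is locally Lipschitz. Since $r(t,\cdot)$ is homogeneous of degree one, $\PP_t(r\le s)=s^N$ for $s\le1$, and $r$ is independent of the direction of $Y$. Thus $\xi$ is a standard exponential variable, and $H$ is bounded.

Suppose that the coordinates of $t$ are distinct. For almost every $y$, a single element $u^*\in A$ attains the maximum defining $r$. It depends only on the direction of $y$, so it is independent of $\xi$. Moreover $D_u\xi=N\one_{\{r<1,\,u^*=u\}}$. Differentiating under the integral gives
$$D_u(p_BH)=Np_B\,\E_t[g\,\one_{u^*=u}].$$
The case $g=1$ shows that $m_{B,u}=N\,\PP_t(u^*=u)$. Consequently
$$D_uH=m_{B,u}\big(\E_t[g\mid u^*=u]-H\big),$$
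and
$$\cE_B(H)=N\Big(\Var_t\big(\E_t[g\mid u^*]\big)+(H-G)^2\Big).$$
Now $H-G=\E_t[g(\xi-1)]$, and $\xi-1$ is a unit vector of $L^2(\PP_t)$ orthogonal to all functions of $u^*$. By Bessel's inequality, the quantity in the large parentheses is at most $\Var_tg$. Both claims follow.
\end{proof}

For monotone Lipschitz functions, the size of the block disappears from the estimate.

\begin{lem}\label{monot}
Suppose that $g$ is nondecreasing and that $g(y)-g(\lambda y)\le1-\lambda$ for $0<\lambda<1$. Then $\cE_B(G)\le4\sqrt{\Var_tg}$ for almost every $t$.
\end{lem}

\begin{proof}
For rational $z$, let $\psi_z(s)=(s-z)|s-z|$ and $\Psi_z(t)=\E_t\,\psi_z(g)$. Note that
$$\psi_z(s')-\psi_z(s)\ge\tfrac12(s'-s)^2\qquad\text{for }s'\ge s .$$
Fix a point $t$ where $p_B$, $G$ and all the $\Psi_z$ are differentiable. Almost every point has this property.

Let $t'$ be obtained from $t$ by multiplying $t_u$ by $e^h$, with $h>0$ small. The uniform laws $\mu$ on $K_B(t)$ and $\mu'$ on $K_B(t')$ satisfy $\mu'=(1-\pi)\mu+\pi\nu$, where $\nu$ is a probability measure and
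$$\pi=1-p_B(t)/p_B(t')=m_{B,u}h+o(h).$$
By Lemma \ref{dom}, $\mu'$ dominates $\mu$. If $\pi>0$, it follows that $\nu$ dominates $\mu$. There are then random variables $\Gamma'\ge\Gamma$ having the laws of $g$ under $\nu$ and under $\mu$, and
$$G(t')-G(t)=\pi\,\E(\Gamma'-\Gamma),\qquad\Psi_z(t')-\Psi_z(t)\ge\frac\pi2\,\E(\Gamma'-\Gamma)^2 .$$
Hence $(G(t')-G(t))^2\le2\pi(\Psi_z(t')-\Psi_z(t))$, and this also holds if $\pi=0$. Letting $h\to0$ gives $D_u\Psi_z\ge0$ and $(D_uG)^2\le2m_{B,u}D_u\Psi_z$. Therefore $\cE_B(G)\le2\sum_uD_u\Psi_z$.

Since $K_B(\lambda t)=\lambda K_B(t)$, the hypothesis on $g$ gives
$$\sum_uD_u\Psi_z=\lim_{\lambda\uparrow1}\E_t\frac{\psi_z(g(Y))-\psi_z(g(\lambda Y))}{1-\lambda}\le2\,\E_t|g-z| .$$
It remains to let $z$ tend to $G(t)$.
\end{proof}

\section{The independence theorems}

Both theorems of this section rest on the same principle. Information that crosses the whole model can be read from the neighbours of each upper block. Averaging these readings preserves the information, whereas Proposition \ref{variance} makes the variance of the average small.

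\subsection{Decay of the maximal correlation}

\begin{prop}\label{maxcor}
In every sawtooth model,
$$\rho(X_{A_0},X_{A_k})\le2\exp\Big(-\frac1{10}\sum_{j=1}^k|B_j|^{-1/2}\Big).$$
\end{prop}

\begin{proof}
Write $N_j=|B_j|$. Let $i<l$ be such that $s=\sum_{i<j\le l}N_j^{-1/2}\ge4$. We first show that $\rho(X_{A_i},X_{A_l})\le3/5$.

Let $\varphi$ be a bounded function of $X_{A_l}$. Put $\varphi_j=\E[\varphi\mid X_{A_j}]$ and $g_j=\E[\varphi\mid X_{B_j}]$. By the Markov property, $\varphi_i,g_{i+1},\varphi_{i+1},\dots,g_l,\varphi_l=\varphi$ is a martingale. For $i<j\le l$ let
$$G_j=\E[g_j\mid X_A],\qquad\epsilon_j^2=\E(g_j-G_j)^2 .$$
Since $\varphi_{j-1}$ is a function of $X_A$, we have $\epsilon_j^2\le\E(g_j-\varphi_{j-1})^2$. Thus
\begin{equation}\label{increments}
\sum_j\epsilon_j^2\le\Var\varphi-\Var\varphi_i .
\end{equation}

Let $H_j$ be given by Lemma \ref{smooth} for $g_j$, and let $c_j=N_j^{-1/2}/s$. Then $\sum c_j=1$ and $\sum c_j^2\le1/s$. Each $G_j$ has conditional expectation $\varphi_i$ given $X_{A_i}$. By Proposition \ref{variance} and Lemma \ref{smooth},
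\begin{align*}
\sqrt{\Var\varphi_i}&\le\Big(\Var\sum c_jG_j\Big)^{1/2}
\le\Big(\Var\sum c_jH_j\Big)^{1/2}+\sum c_j\epsilon_j\\
&\le\Big(\sum c_j^2N_j\epsilon_j^2\Big)^{1/2}+\sum c_j\epsilon_j
\le\Big(\frac1s+\frac1{\sqrt s}\Big)\Big(\sum\epsilon_j^2\Big)^{1/2}.
\end{align*}
Together with \eqref{increments} and $s\ge4$, this gives $\Var\varphi_i\le\frac9{16}(\Var\varphi-\Var\varphi_i)$. Hence $\Var\varphi_i\le\frac9{25}\Var\varphi$, which is the claim.

Let $\Sigma=\sum_{j=1}^kN_j^{-1/2}$. Starting from the left, group the upper blocks into consecutive families with $4\le s<5$. There are at least $(\Sigma-4)/5$ complete families. The maximal correlation is the norm of the conditional expectation on centered functions, so it is submultiplicative along a Markov chain. We obtain $\rho\le(3/5)^{(\Sigma-4)/5}\le2e^{-\Sigma/10}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The passage from correlations to densities uses the weights $w,\tilde w$ and an elementary bound.

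\begin{lem}\label{logvar}
If $Z>0$ has a log-concave density and median $M$, then $\E\log^2(Z/M)\le4$.
\end{lem}

\begin{proof}
The function $\lambda\mapsto\PP(Z>\lambda M)$ is log-concave, with values $1$ at $0$ and $1/2$ at $1$. It is therefore at least $2^{-\lambda}$ on $[0,1]$ and at most $2^{-\lambda}$ on $[1,\infty)$. For $s>0$ this gives
$$\PP(|\log(Z/M)|>s)\le e^{-s}\log2+2^{-1-s}.$$
Integrating against $2s\,ds$ yields $2\log2+(\log2)^{-2}<4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the decomposition of Lemma \ref{decomp}. Its length satisfies $k\ge2$ and $k\ge R/4$. The blocks other than $A_0,A_k$ have at most $n$ elements in total. By Jensen's inequality,
$$\sum_{j=1}^k|B_j|^{-1/2}\ge\frac{k^{3/2}}{\sqrt n}\ge\frac18\sqrt{R^3/n}.$$
Proposition \ref{maxcor} then gives $\rho(X_S,X_T)\le2\delta$.

Let $P'=A_1\cup B_2\cup\dots\cup A_{k-1}$, with its decomposition of length $k-2$. For $z\in[0,1)^{B_1}$, let $h_z(x_{A_1})$ be the volume of
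$$\{x'\in\cO(B_1):\ x'\ge z,\text{ and }x'_v\ge x_u\text{ whenever }u\in A_1,\ u<v\}.$$
Define $\tilde h_{\tilde z}(x_{A_{k-1}})$ in the same way from $B_k$. These functions are positive, bounded and log-concave. Let $\E'$ denote the uniform expectation on $\cO(P')$. We claim that, for all $z$ and $\tilde z$,
\begin{equation}\label{factor}
\Big|\log\frac{\E'[h_z\tilde h_{\tilde z}]}{\E'[h_z]\,\E'[\tilde h_{\tilde z}]}\Big|\le\eta,\qquad\text{where }\eta=12n^3\delta .
\end{equation}

Drop the subscripts. In the coordinates $t=1-x$, the function $h$ is nondecreasing. It also satisfies $h(\lambda t)\ge\lambda^{|B_1|}h(t)$ for $\lambda\le1$, as one sees by multiplying $1-x'$ by $\lambda$. Hence
$$|\log h(t)-\log h(t')|\le|B_1|\max_{u\in A_1}|\log(t_u/t'_u)| .$$
Under any log-concave law on $\cO(P')$, take for $t'$ the vector of medians. Lemma \ref{logvar} shows that $\Var\log h\le4|B_1|^2|A_1|\le4n^3$. The same bound holds for $\log\tilde h$.

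Differentiating $\log\E'[h^s\tilde h^{\tilde s}]$ in $s$ and $\tilde s$ shows that the logarithm in \eqref{factor} equals
$$\int_0^1\!\!\int_0^1\Cov_{s,\tilde s}(\log h,\log\tilde h)\,ds\,d\tilde s .$$
The covariance is taken in the sawtooth model on $P'$ with $w=h^s$ and $\tilde w=\tilde h^{\tilde s}$. This model has lost two upper blocks, so Proposition \ref{maxcor} bounds its maximal correlation by $2e^{1/5}\delta\le3\delta$. The integrand is thus at most $12n^3\delta$ in absolute value, and \eqref{factor} follows.

The block $A_0$ acts on the rest of $P$ only through the lower bounds
$$z_v=\max\big(\{0\}\cup\{x_u:\ u\in A_0,\ u<v\}\big),\qquad v\in B_1,$$
and similarly for $A_k$. The density of $(X_{A_0},X_{A_k})$ on $\cO(A_0)\times\cO(A_k)$ is proportional to $\E'[h_z\tilde h_{\tilde z}]$. By \eqref{factor}, it is within a factor $e^{\pm\eta}$ of a product of a function of $x_{A_0}$ and a function of $x_{A_k}$. This property survives integration over $A_0\setminus S$ and $A_k\setminus T$. Applying it to $d_{S\cup T}$, to its two marginals and to its total mass gives $|\log(d_{S\cup T}/d_Sd_T)|\le4\eta$.

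Finally, deleting $S$ changes only $A_0$ and the map $x_{A_0}\mapsto z$, and the same is true of $T$ at the other end. Each of the four volumes is therefore within a factor $e^{\pm\eta}$ of $\cV(P')$ times a left factor times a right factor. The left factor depends only on whether $S$ is deleted, and the right factor only on whether $T$ is deleted. These factors cancel in the ratio, which leaves an error of at most $4\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{cubic}}

\begin{prop}\label{cubicprop}
Let $X$ be uniform on a poset with a sawtooth decomposition of length $k$. Let $a\in A_0$, and let $f$ be nondecreasing and $1$-Lipschitz. Then
$$v_l:=\Var\big(\E[f(X_a)\mid X_{A_l}]\big)\le2^{13}\,l^{-3}\qquad(1\le l\le k).$$
\end{prop}

\begin{proof}
We first check that $g_j(y)=-\E[f(X_a)\mid X_{B_j}=1-y]$ satisfies the hypotheses of Lemma \ref{monot}. Let $L=A_0\cup B_1\cup\dots\cup A_{j-1}$. Given $X_{B_j}=1-y$, the vector $X_L$ is uniform on $\cO(L;0,\beta(y))$, where
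$$\beta(y)_u=\min\big(\{1\}\cup\{1-y_v:\ v\in B_j,\ v>u\}\big).$$
Lemma \ref{dom} shows that $g_j$ is nondecreasing. Put $s=1-\lambda$, so that $\beta(\lambda y)\le\beta(y)+s$. By Lemma \ref{dom} again, the uniform law on $\cO(L;0,\beta(\lambda y))$ is dominated by the one on $\cO(L;s,\beta(y)+s)$. The latter polytope is the translate of $\cO(L;0,\beta(y))$ by $s$ in every coordinate. Hence $g_j(y)-g_j(\lambda y)\le1-\lambda$.

Let $\varphi_j=-\E[f(X_a)\mid X_{A_j}]$. By the Markov property, $\varphi_0,g_1,\varphi_1,\dots$ is a reverse martingale. In particular $v_j$ is nonincreasing. Put $G_j=\E[g_j\mid X_A]$ and $\epsilon_j^2=\E(g_j-G_j)^2$. Then $\epsilon_j^2\le\E(g_j-\varphi_j)^2$, so $\sum_{j>i}\epsilon_j^2\le v_i$.

For $j\le l$ we have $\E[G_j\mid X_{A_l}]=\varphi_l$. For $i<l$, Proposition \ref{variance} and Lemma \ref{monot} therefore give
$$v_l\le\Var\Big(\frac1{l-i}\sum_{i<j\le l}G_j\Big)\le\frac4{(l-i)^2}\sum_{i<j\le l}\epsilon_j\le\frac{4\sqrt{v_i}}{(l-i)^{3/2}} .$$
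Start from $v_1\le1$ and take $l=2i$. By induction $v_l\le2^{10}l^{-3}$ when $l$ is a power of two. The general case follows by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
We may assume that the distances are finite and at least $5$. The first inequality follows from Lemma \ref{decomp} and Proposition \ref{cubicprop}, because $T\subset A_k$. For the second, take a decomposition with $a\in A_0$ and $b\in A_k$, and let $l=\lfloor k/2\rfloor$. By the Markov property,
$$\Cov(f(X_a),\tilde f(X_b))=\Cov\big(\E[f(X_a)\mid X_{A_l}],\,\E[\tilde f(X_b)\mid X_{A_l}]\big).$$
Apply Proposition \ref{cubicprop} to the decomposition and to its reversal, and conclude by the Cauchy--Schwarz inequality.
\end{proof}

\section{Effect of a boundary condition}

A boundary condition may have exponentially small probability, and the variance bounds above lose polynomial factors on it. We compare two boundary conditions directly.

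\subsection{The Knothe coupling}

Let $X$ be uniform on a convex body $K\subset[0,1]^d$. Send an interior point $x$ to the vector with coordinates
$$\PP(X_v\le x_v\mid X_1=x_1,\dots,X_{v-1}=x_{v-1}),\qquad1\le v\le d .$$
Each coordinate is a quotient of positive log-concave functions, so it is locally Lipschitz. Its derivative in $x_v$ is a conditional density, which is continuous and positive. We thus get a triangular, locally bi-Lipschitz bijection onto $(0,1)^d$ that carries $X$ to a uniform point.

Given a second convex body $K'\subset[0,1]^d$, compose this map with the inverse of the one for $K'$. The result is the Knothe map $\Phi$, and $X'=\Phi(X)$ is uniform on $K'$. Write $\theta_v=\partial_v\Phi_v(X)>0$. Exchanging $K$ and $K'$ gives the same coupling, with $\theta_v$ replaced by $1/\theta_v$.

\begin{lem}\label{knothe}
Let $\zeta_1,\dots,\zeta_d$ be $C^1$ functions on $[0,1]^2$, nondecreasing in the second variable. Suppose that for all small $\epsilon>0$,
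$$\big(x_v+\epsilon\zeta_v(x_v,x'_v)\big)_v\in K\qquad\text{for all }x\in K,\ x'\in K'.$$
Then
$$\sum_v\E\big[\partial_1\zeta_v(X_v,X'_v)+\theta_v\,\partial_2\zeta_v(X_v,X'_v)\big]\le0 .$$
\end{lem}

\begin{proof}
Let $Z_v$ be the quantity in brackets, which is bounded below. The map $x\mapsto(x_v+\epsilon\zeta_v(x_v,\Phi_v(x)))_v$ is triangular and locally Lipschitz. Its diagonal derivatives $1+\epsilon Z_v$ are positive for small $\epsilon$, so it is injective. Its image lies in $K$, and the change of variables formula gives $\E\prod_v(1+\epsilon Z_v)\le1$. By Jensen's inequality, $\sum_v\E\log(1+\epsilon Z_v)\le0$. Divide by $\epsilon$ and apply Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

Consider a sawtooth decomposition of length $k\ge1$, and let $L=P\setminus A_k$. For $z\in[0,1)^{B_k}$ set
$$L_z=\{x\in\cO(L):\ x_v\ge z_v\text{ for }v\in B_k\}.$$

\begin{prop}\label{boundary}
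Let $n=|L|$. For all $z$ and $z'$, the Knothe coupling $(X,X')$ of the uniform laws on $L_z$ and $L_{z'}$ satisfies
$$\E\max_{a\in A_0}|X_a-X'_a|\le C(\log n)^{3/2}/k .$$
\end{prop}

\begin{proof}
The idea is to lower $X$ and raise $X'$ wherever $X$ exceeds $X'$, with an amplitude that decays away from $A_0$. Set
$$J(x)=2-x^2,\qquad\Delta(x,x')=\int_{x'}^x\frac{ds}{J(s)} .$$
For $x\ge x'$ we have $(x-x')/2\le\Delta\le x-x'$. Let $\psi$ be a nondecreasing $C^1$ function that vanishes on $(-\infty,0]$, to be chosen below. Let $\kappa=4(\log n)/k$. Since $2k\le n$, we have $\kappa\ge4/n$. Define weights on $L$ by
$$\begin{array}{lll}
\alpha_v=e^{-\kappa j},&\beta_v=e^{-\kappa(j+1)}&\text{on }A_j,\ 0\le j<k,\\
\alpha_v=e^{-\kappa j},&\beta_v=e^{-\kappa j}&\text{on }B_j,\ 1\le j<k,\\
\alpha_v=0,&\beta_v=e^{-\kappa k}&\text{on }B_k.
\end{array}$$
By (i), $u<v$ implies $\alpha_u\ge\alpha_v$ and $\beta_u\le\beta_v$.

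For small $\epsilon$ and all $\alpha,\beta\in[0,1]$, the two functions
$$x-\epsilon\alpha\,\psi(\Delta(x,x'))J(x)\qquad\text{and}\qquad x'+\epsilon\beta\,\psi(\Delta(x,x'))J(x')$$
are nondecreasing in both $x$ and $x'$. The first vanishes at $x=0$, takes values in $[0,x]$ and is nonincreasing in $\alpha$. The second equals $1$ at $x'=1$, takes values in $[x',1]$ and is nondecreasing in $\beta$. Apply them coordinatewise, with the weights $\alpha_v$ and $\beta_v$, to a pair in $L_z\times L_{z'}$. The two resulting vectors are order-preserving. They also respect the lower bounds on $B_k$, since $\alpha$ vanishes there. Hence they belong to $L_z$ and $L_{z'}$ respectively.

We can therefore apply Lemma \ref{knothe} in both directions. Write $\Delta_v=\Delta(X_v,X'_v)$, $\psi_v=\psi(\Delta_v)$, $\psi'_v=\psi'(\Delta_v)$ and $\omega_v=\theta_vJ(X_v)/J(X'_v)$. The two inequalities are
\begin{align*}
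\sum_v\alpha_v\,\E\big[2X_v\psi_v+(\omega_v-1)\psi'_v\big]&\le0,\\
\sum_v\beta_v\,\E\big[-2X'_v\psi_v+(\omega_v^{-1}-1)\psi'_v\big]&\le0 .
\end{align*}
Add them and use $\alpha\omega+\beta/\omega\ge2\sqrt{\alpha\beta}$. The unknown derivatives $\theta_v$ disappear, and we get
\begin{equation}\label{key}
\sum_v\E\Big[2(\alpha_vX_v-\beta_vX'_v)\psi_v-\big(\sqrt{\alpha_v}-\sqrt{\beta_v}\big)^2\psi'_v\Big]\le0 .
\end{equation}
Outside $B_k$ we have $\beta_v\le\alpha_v$ and $(\sqrt{\alpha_v}-\sqrt{\beta_v})^2\le\alpha_v\kappa^2/4$. On $B_k$ we have $\beta_v=n^{-4}$. Thus \eqref{key} implies
\begin{equation}\label{key2}
\sum_{v\notin B_k}\alpha_v\,\E\Big[2\Delta_v\psi_v-\frac{\kappa^2}4\psi'_v\Big]\le n^{-3}\sup_{[0,1]}(2\psi+\psi').
\end{equation}

We now choose, for $\Delta\ge0$,
$$\psi(\Delta)=\frac s{1+s},\qquad s=n^{-2}\big(e^{4\Delta^2/\kappa^2}-1\big).$$
Then $\psi'=8\kappa^{-2}\Delta\,(s+n^{-2})/(1+s)^2$. On $[0,1]$ it follows that $\psi'\le8/\kappa^2\le n^2/2$ and
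$$2\Delta\psi-\frac{\kappa^2}4\psi'=2\Delta\,\frac{s^2-n^{-2}}{(1+s)^2}\ge2\Delta\psi^2-2n^{-2}.$$
Moreover $\psi\ge1/2$ as soon as $\Delta\ge\kappa\sqrt{\log n}$. Since $\alpha=1$ on $A_0$ and $\alpha\le1$ everywhere, \eqref{key2} yields
$$\frac12\sum_{a\in A_0}\E\big[\Delta_a\one_{\Delta_a\ge\kappa\sqrt{\log n}}\big]\le\frac2n+\frac{2+n^2/2}{n^3}\le\frac4n\le\kappa .$$
Therefore $\E\max_{a\in A_0}(X_a-X'_a)_+\le2\kappa(\sqrt{\log n}+2)$. Exchanging $z$ and $z'$ bounds the negative parts in the same coupling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The case $R=1$ holds if $C$ is large enough. If no element of $T=P\setminus\Lambda$ is comparable to an element of $\Lambda$, the two laws coincide. Otherwise $\dist(S,T)=R+1$. Lemma \ref{decomp} gives a decomposition of length $k=\lfloor R/2\rfloor$ with $S\subset A_0$ and $L\subset\Lambda$.

Condition $X$ and $X'$ further on their values in $\Lambda\setminus L$. The elements of $A_k$ act on $L$ only through lower bounds on $B_k$. Hence the laws of $X_L$ and $X'_L$ are both mixtures of uniform laws on polytopes $L_z$. Draw the two parameters independently and apply Proposition \ref{boundary}.
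\end{proof}

Theorem \ref{local} gives a canonical meaning to a uniform linear extension of many infinite posets, without any bound on the degrees.

\begin{cor}
Let $P$ be a countable poset in which the ball of radius $R$ around each element has $\exp(o(R^{2/3}))$ elements. Let $P_m$ be finite subsets increasing to $P$. Then the uniform laws on $\cO(P_m)$ converge in the sense of finite-dimensional distributions, and the limit does not depend on the sequence $(P_m)$.
\end{cor}

\begin{proof}
Fix a finite set $S$ and a radius $R$. For large $m$, the ball $\Lambda$ of radius $R$ around $S$ is the same in $P_m$ as in $P$. By Theorem \ref{local}, the law of $X_S$ in $P_m$ is then within Wasserstein distance $C(\log(1+|\Lambda|))^{3/2}/R$ of its law in $\Lambda$. This bound tends to zero as $R\to\infty$. The sequence of laws is therefore Cauchy, and any two such sequences have the same limit.
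\end{proof}

\section{Optimality of the rates}

The examples are built from a poset, the skeleton, by attaching chains. A \emph{link} of weight $N$ from $u$ to $v$ is a chain of $N$ new elements placed above $u$ and below $v$. We allow $u=\hat0$ or $v=\hat1$, which means that there is no constraint at that end, and we set $x_{\hat0}=0$ and $x_{\hat1}=1$. Integrating out a link multiplies the density of the skeleton by $(x_v-x_u)^N/N!$.

\subsection{Combs}

Take the skeleton $s_0<s_1>s_2<\cdots$. Attach a link of weight $N_i$ from $\hat0$ to $s_i$ for even $i$, and from $s_i$ to $\hat1$ for odd $i$. Call $s_i$ together with its link the layer $i$. The Hasse diagram is a tree with degrees at most three, and distinct layers $i,j$ are at distance $|i-j|$.

Let $q(u)=2u-\log(1+2u)$ for $|u|<1/2$, and $q=+\infty$ elsewhere. Then
\begin{equation}\label{qdef}
(\tfrac12+u)^N=2^{-N}e^{2Nu-Nq(u)}\qquad(|u|<\tfrac12).
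\end{equation}
We have $q(u)\ge u^2/2$ everywhere, and $q(u)\le8u^2$ for $|u|\le1/4$.

\begin{proof}[Proof of Theorem \ref{sharp} \textup{(1)}]
Take layers $0,\dots,2l+R$, with all weights equal to $m=N-1$. Let $S$ be the first $l+1$ layers and $T$ the last $l+1$ layers. Replace $x$ by $1-x$ on the odd elements of the skeleton. The transfer operator $\cT$ on $L^2[0,1]$ then has the symmetric kernel $(xy)^{m/2}\one_{x+y\le1}$. Let $\lambda_0\ge|\lambda_1|\ge\cdots$ be its eigenvalues. The kernel of $\cT^2$ is positive almost everywhere, so $\lambda_0>|\lambda_1|$ and $\lambda_0$ has a positive normalized eigenfunction $\phi_0$.

The joint density of the coordinates at $s_l$ and $s_{l+R}$ is proportional to $(\cT^l\phi)(x)\,\cT^R(x,y)\,(\cT^l\phi)(y)$, where $\phi(x)=x^{m/2}$. As $l\to\infty$ it converges in $L^1$ to $\lambda_0^{-R}\phi_0(x)\cT^R(x,y)\phi_0(y)$. The maximal correlation of this limit is $(|\lambda_1|/\lambda_0)^R$, and the maximal correlation is lower semicontinuous. Since $R/\sqrt N\le\sqrt{R^3/n}$, it suffices to prove that $|\lambda_1|/\lambda_0\ge1-C/\sqrt m$.

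The inequality $xy\le((x+y)/2)^2$ bounds every row integral of the kernel by $2^{-m}/m$. Thus $\lambda_0\le2^{-m}/m$. Put $x=1/2+u$ and $\omega=e^{-mq/2}$. By \eqref{qdef},
$$m2^m(\cT f)(u)=\omega(u)\,\E\big[(\omega f)(-u-\xi/m)\big],$$
where $\xi$ is a standard exponential variable.

Fix a two-dimensional space of smooth functions supported in $[-1,1]$, and rescale it to the interval $|u|\le m^{-3/4}$. For $g$ in the rescaled space, put $f=g/\omega$ and $\chi(u)=\E\,g(-u-\xi/m)$. For large $m$ we have $\|f\|^2\le(1+C/\sqrt m)\|g\|^2$. By Plancherel's formula,
$$\|\chi\|^2\ge\|g\|^2-m^{-2}\|g'\|^2\ge(1-C/\sqrt m)\|g\|^2 .$$
Since $1-\omega^2\le Cmu^2$ on $\RR$, we also have
$$\|\chi\|^2-\|\omega\chi\|^2\le Cm\int u^2\chi(u)^2\,du\le\frac C{\sqrt m}\|g\|^2 .$$
Hence $\|m2^m\cT f\|\ge(1-C/\sqrt m)\|f\|$ on a two-dimensional space. The min-max principle gives the required bound on $|\lambda_1|$.
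\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} \textup{(2)}]
Take layers $0,\dots,R$, with $N_0=N_R=N$ and $N_i=2N$ otherwise, where $N\ge100R^2$. Put $u_i=x_{s_i}-1/2$ and $\eta_j=|u_j-u_{j-1}|$. Then $u_i=u_0+d_i$, where $d_i=\eta_1-\eta_2+\dots\pm\eta_i$. By \eqref{qdef}, the law of $(u_0,\eta)$ is
$$Z^{-1}e^{-Q}\,du_0\,\nu(d\eta),\qquad Q=\sum_iN_i\,q((-1)^iu_i),$$
where under $\nu$ the $\eta_j$ are independent exponential variables of rate $2N$.

We have $\sum N_i=2NR$ and $\E_\nu d_i^2\le R/(2N^2)$. So $\sum N_id_i^2\le2$ with $\nu$-probability at least $1/2$. If in addition $|u_0|\le(NR)^{-1/2}$, then all $|u_i|\le1/4$ and $Q\le64$. Hence $Z\ge c(NR)^{-1/2}$.

This has two consequences. First, the density of $u_0$ is at most $1/Z$, so $\Var u_0\ge c/(NR)$. Second, $q(u)\ge u^2/2$ gives $\int e^{-Q}du_0\le C(NR)^{-1/2}$ for every $\eta$. The law of $\eta$ thus has density at most $C$ with respect to $\nu$, and $\Var d_R\le CR/N^2$.

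Take $N=KR^2$ with $K$ a large absolute integer. Then $\Var d_R\le\frac14\Var u_0$, and
$$\Cov(u_0,u_R)=\Var u_0+\Cov(u_0,d_R)\ge\tfrac12\Var u_0\ge c/R^3 .\qedhere$$
\end{proof}

\subsection{A stack of combs}

For the last example we stack about $W^2$ generations of combs. Each comb is suspended between two combs of the previous generation. It inherits their mean displacement and adds a small displacement of its own. Each generation costs only a constant factor in the size of the poset.

\begin{proof}[Proof of Theorem \ref{sharp} \textup{(3)}]
Let $\tau_*=W^3/(2R)\le1/2$ and $\epsilon=K\tau_*/W$, where $K$ is a large absolute constant. We take $W\ge K$, so that $\epsilon\le1$. Set
$$M=2^{W^2}R^{10},\qquad b_0=0,\qquad b_j=M\lceil(1+\epsilon)^j\rceil\ \ (j\ge1),$$
and $m_j=b_j+b_{j+1}$. For $j\ge1$ we have
\begin{equation}\label{masses}
\sum_{l<j}(-1)^lm_l=(-1)^{j-1}b_j,\qquad\sum_{l<j}m_l\le\frac{8b_j}\epsilon .
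\end{equation}

\emph{The poset.} The skeleton has elements $s_{i,p,j}$ for $0\le i\le W^2$, $1\le p\le W-1$ and $0\le j\le R$. We call $j$ the layer. We impose $s_{i,p,j}<s_{i,p,j\pm1}$ for even $j$, and we set $s_{i,0,j}=\hat0$ and $s_{i,W,j}=\hat1$. In an even layer $j$ we add
\begin{itemize}
\item a link of weight $pm_j$ from $\hat0$ to $s_{0,p,j}$, for $1\le p<W$;
\item a link of weight $2^{-i}m_j$ from $s_{i-1,p-1,j}$ to $s_{i,p,j}$, for $i\ge1$ and $1\le p\le W$.
\end{itemize}
In an odd layer $j$ we add
\begin{itemize}
\item a link of weight $(W-p)m_j$ from $s_{0,p,j}$ to $\hat1$, for $1\le p<W$;
\item a link of weight $2^{-i}m_j$ from $s_{i,p,j}$ to $s_{i-1,p+1,j}$, for $i\ge1$ and $0\le p<W$.
\end{itemize}
The index $p$ increases along every link, and the other relations go from even to odd layers. There is thus no directed cycle, and we obtain a poset $P$. Comparable elements lie in equal or adjacent layers. All weights are integers, and they are at least $R^{10}$. Since $\epsilon R=KW^2/2$ and $R\le2^{W^2}$, we have $\log|P|\le CW^2$. Let $a=s_{W^2,W/2,0}$, and let $T$ be the skeleton of the layer $R$. Then $\dist(a,T)\ge R$.

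\emph{The two boundary conditions.} For $\tau\in\{0,\tau_*\}$ put
$$\Theta(u,s)=u+\tau s\,u(1-u),\qquad\vartheta_{i,p}=\Theta(p/W,\,i/W^2).$$
Condition on $x_{i,p,R}=\vartheta_{i,p}$ for all $i,p$. The remaining skeleton has density proportional to $e^{\cL}$ on a convex polytope. Here $\cL$ is the sum, over all links, of the weight times the logarithm of the gap. Let $x^*$ be the point with $x^*_{i,p,j}=\vartheta_{i,p}$ in every layer. We show that $x^*$ maximizes $\cL$.

Each of the four gaps
$$\vartheta_{i,p}-\vartheta_{i\pm1,p-1},\qquad\vartheta_{i\pm1,p+1}-\vartheta_{i,p}$$
equals $W^{-1}(\mu_{i,p}+O(\tau/W))$, where $\mu_{i,p}=\partial_u\Theta(p/W,i/W^2)\in[\frac12,\frac32]$. In particular they are positive. Lowering the free even layers of $x^*$ slightly and raising the free odd ones gives an interior point, so the polytope has positive volume. At $x^*$, the derivative of $\cL$ in $x_{i,p,j}$ is
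\begin{align*}
&\phantom{-}m_j\Big(\frac{2^{-i}}{\vartheta_{i,p}-\vartheta_{i-1,p-1}}-\frac{2^{-i-1}}{\vartheta_{i+1,p+1}-\vartheta_{i,p}}\Big)&&\text{for even }j,\\
&{-}m_j\Big(\frac{2^{-i}}{\vartheta_{i-1,p+1}-\vartheta_{i,p}}-\frac{2^{-i-1}}{\vartheta_{i,p}-\vartheta_{i+1,p-1}}\Big)&&\text{for odd }j .
\end{align*}
For $i=0$ the first fraction is replaced by $W=W/\mu_{0,p}$, and for $i=W^2$ the second fraction is absent. In every case
$$\partial_{i,p,j}\cL(x^*)=(-1)^jm_j\gamma_{i,p}\big(1+O(\tau/W)\big),$$
where $\gamma_{i,p}>0$ does not depend on $j$ and the implied constant does not depend on $K$. By \eqref{masses}, if $K$ is large enough, then $\sum_{l<j}\partial_{i,p,l}\cL(x^*)$ has the sign $(-1)^{j-1}$.

For a point $x$ of the polytope, $(-1)^j(x_{i,p,j-1}-x_{i,p,j})\ge0$ and $x_{i,p,R}=\vartheta_{i,p}$. Summation by parts gives
$$\langle\nabla\cL(x^*),x-x^*\rangle=\sum_{i,p}\sum_{j=1}^R\Big(\sum_{l<j}\partial_{i,p,l}\cL(x^*)\Big)(x_{i,p,j-1}-x_{i,p,j})\le0 .$$
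The second derivative of the logarithm is at most $-1$ on $(0,1]$. Hence
\begin{equation}\label{mode}
\cL(x^*)-\cL(x)\ge\frac{R^{10}}2\sum_{\text{links}}\big(\operatorname{gap}(x)-\operatorname{gap}(x^*)\big)^2 .
\end{equation}

\emph{Concentration.} Let $d\le2R^2$ be the dimension of the polytope. Let $U(x)=\cL(x^*)-\cL(x^*+x)$, with $U=+\infty$ when $x^*+x$ is outside the polytope. By convexity $U(\lambda x)\le\lambda U(x)$ for $0<\lambda<1$, so $\int e^{-\lambda U}\le\lambda^{-d}\int e^{-U}$. Differentiating at $\lambda=1$ gives $\E\,U\le d$.

By \eqref{mode}, the sum of the squared deviations of the gaps has mean at most $4R^{-8}$. The coordinate $x_a$ is a sum of $W/2$ gaps of the layer $0$. Its conditional expectation is therefore within $R^{-3}$ of $\vartheta_{W^2,W/2}=\frac12+\frac\tau4$. The two choices of $\tau$ give expectations that differ by at least $W^3/(8R)-2R^{-3}\ge W^3/(10R)$.
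\end{proof}

\end{document}
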